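\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The degree of the Ahlfors function]{The degree of the Ahlfors function on a compact bordered Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ahlfors function, circle map, Cauchy kernel, dividing real curve}
\maketitle

\noindent ABSTRACT: Ahlfors proved in 1950 that the extremal function for the Schwarz lemma on a bordered Riemann surface of genus $p$ with $r$ contours covers the disc between $r$ and $2p+r$ times. We show that for every topological type each degree $d\ge2$ in this range occurs, with any prescribed distribution of the sheets among the contours. We also determine how far the upper bound can be lowered by a good choice of the base point. When $p\ge1$, some Ahlfors function has degree at most $2p+r-1$, and there are surfaces of every such type on which none has smaller degree. Thus Ahlfors functions need not attain Gabard's bound $p+r$ for the least degree of a proper map to the disc. The proofs use the Cauchy kernel of a theta characteristic and a count of the zeros of nonnegative differentials on thin bands.

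\section{Introduction}\label{S:intro}

Let $R$ be a compact bordered Riemann surface of type $(p,r)$, that is, of genus $p$ with $r\ge1$ contours, and let $R^\circ$ be its interior. The extremal problem behind the Schwarz lemma on $R$ reads as follows. {\sl Given $a,b\in R^\circ$, find among the holomorphic functions $F$ on $R^\circ$ with $|F|\le1$ and $F(a)=0$ one which maximizes $|F(b)|$ if $b\ne a$, and $|F'(a)|$ if $b=a$.} The solution is unique up to a unimodular factor. We denote it by $f_{a,b}$, and call $f_a=f_{a,a}$ the {\it Ahlfors function} at $a$. Ahlfors \cite{A50} (see also \cite{Roy}) proved that the solution is a branched covering of the unit disc, and that
\begin{equation}\label{bounds}
r\le \deg f_{a,b}\le 2p+r .
\end{equation}
For a plane domain the two bounds agree \cite{A47}. For $p\ge1$ one is left with the problem of saying which integers can belong to the set
\[
\cN(R)=\{\deg f_a : a\in R^\circ\}.
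\]

Two lines of work bear on this problem. The first concerns non-planar surfaces with hyperelliptic double, for which $r\le2$. Here the work of Yamada \cite{Y78,Y01} and Gouma \cite{Gou} shows that the degrees are $2$ and $2p+r$, and describes how they are distributed over $R$. The second drops the extremal property and asks for a branched covering of the disc with few sheets. Gabard \cite{G06} showed that $p+r$ sheets always suffice, and Coppens \cite{Cop} showed that this is best possible. It is then natural to ask whether \eqref{bounds} is sharp for the extremal functions in every topological type, and whether a well chosen base point gives a covering of least degree, or at any rate of degree at most $p+r$. We refer to the survey \cite{G12} for this circle of questions and its history.

We answer both questions. Every degree $d\ge2$ allowed by \eqref{bounds} is the degree of an Ahlfors function on some surface of type $(p,r)$, and the degrees on the individual contours can be prescribed as well (Theorem \ref{T:real}). On the other hand, for $p\ge1$ Theorems \ref{T:top} and \ref{T:high} give
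\begin{equation}\label{maxmin}
\max_{R\text{ of type }(p,r)}\ \min\cN(R)=2p+r-1 .
\end{equation}
So for $p\ge2$ there are surfaces on which no Ahlfors function meets Gabard's bound. These surfaces can even be taken to be coverings of the disc with only $\max(3,r)$ sheets. For $p\ge3$ there are also surfaces on which no two-point function $f_{a,b}$ meets Gabard's bound.

We leave two finer questions open. One is to list the sets which occur as $\cN(R)$. The other is the two-point analogue of \eqref{maxmin}, where our results show that the answer is $2p+r-2$ or $2p+r-1$.

Section \ref{S:dual} recalls the duality that characterizes the extremal functions. Section \ref{S:cauchy} uses the Cauchy kernel to find points of non-maximal degree. Section \ref{S:bands} studies a disc with thin bands attached and completes the proof of \eqref{maxmin}. Section \ref{S:real} constructs Ahlfors functions with prescribed degrees.

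\section{Circle maps and nonnegative differentials}\label{S:dual}

Let $X$ be the double of $R$ and $\tau$ its antiholomorphic involution. The genus of $X$ is
\[
g=2p+r-1 ,
\]
so the upper bound in \eqref{bounds} is $g+1$. For a function or a differential we put $F^*=\overline{F\circ\tau}$ and $\omega^*=\overline{\tau^*\omega}$. A meromorphic differential $\omega$ on $X$ is {\it real} if $\omega^*=\omega$. It is {\it nonnegative} if in addition it has no poles on $\partial R$ and $\omega\ge0$ along the oriented boundary.

A {\it circle map} is a nonconstant holomorphic function $f$ on $R$ with $|f|=1$ on $\partial R$. It extends to $X$ by $ff^*=1$, so its divisors of zeros and poles satisfy $(f)_\infty=\tau(f)_0$. It is unramified on $\partial R$, and its argument increases along $\partial R$. Its winding numbers on the contours will be called its {\it boundary degrees}. They are positive and add up to $\deg f$.

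The following is the duality theorem of Ahlfors \cite{A50,Roy}.

\begin{theorem}\label{T:dual}
The function $f_{a,b}$ is a circle map. A circle map $f$ with $f(a)=0$ equals $f_{a,b}$, up to a unimodular factor, if and only if there is a nonnegative differential $\omega$, with simple poles at $b$ and $\tau b$ and no other poles, such that
\begin{equation}\label{div}
(\omega)+a+\tau a+b+\tau b=(f)_0+(f)_\infty+D,\qquad D\ge0 .
\end{equation}
\end{theorem}

We recall why the condition is sufficient. If $F$ is a competing function, then $F\omega/f$ has in $R^\circ$ at most a simple pole at $b$. Hence $\int_{\partial R}F\omega/f=(F/f)(b)\int_{\partial R}\omega$, and so $|(F/f)(b)|\le1$.

Taking degrees in \eqref{div} gives $\deg D=2(g+1-\deg f)$. In particular, $f_{a,b}$ has the maximal degree $g+1$ exactly when $D=0$.

\section{The Cauchy kernel and the points of maximal degree}\label{S:cauchy}

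In this section we show that the points at which the Ahlfors function has maximal degree cannot fill a loop that goes around a handle.

\begin{theorem}\label{T:top}
The set $M=\{a\in R^\circ:\deg f_a=2p+r\}$ is open, and a closed curve in $M$ has intersection number zero with every closed curve in $R$. Consequently every nonseparating simple closed curve in $R^\circ$ contains a point $a$ with $\deg f_a\le 2p+r-1$.
\end{theorem}

Let $\Delta$ be a theta characteristic on $X$, that is, a square root of the canonical bundle, and suppose that $h^0(\Delta)=0$. Then there is a unique meromorphic section $K(\Delta;z,a)$ of $\Delta\boxtimes\Delta$ on $X\times X$ which is holomorphic off the diagonal and has a simple pole with residue $1$ along it. This is the {\it Cauchy kernel}, or Szeg\H o kernel, of $\Delta$; see \cite[Chapter II]{Fay} or \cite[Theorem 2.1]{BV}.

The first lemma is a version of Garabedian's formula for plane domains \cite{Gar}; compare \cite[Chapter VI]{Fay} and \cite{Y01}.

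\begin{lemma}\label{L:gar}
Let $a\in M$ and $\Delta_a=\mathcal O((f_a)_\infty-a-\tau a)$. Then $\Delta_a$ is a theta characteristic with $h^0(\Delta_a)=0$, and $K(\Delta_a;\cdot,a)$ has no zeros on $R$. Moreover $f_a$ is a constant multiple of $K(\Delta_a;\cdot,\tau a)/K(\Delta_a;\cdot,a)$.
\end{lemma}

\begin{proof}
Write $f=f_a$ and take $\omega$ as in \eqref{div}, where now $b=a$ and $D=0$. The divisor of $\omega/f$ is $2((f)_\infty-a-\tau a)$, so $\Delta_a$ is a theta characteristic.

A holomorphic section of $\Delta_a$ is a function $F$ with $(F)\ge a+\tau a-(f)_\infty$. By \eqref{div}, $FF^*\omega$ is holomorphic on $X$. Cauchy's theorem gives $\int_{\partial R}|F|^2\omega=0$, whence $F=0$.

The bundle $\Delta_a$ has a meromorphic section $s$ with divisor $((f)_\infty-\tau a)-a$. Its only pole is a simple one at $a$, and its zeros lie outside $R$. The only pole of $fs$ is a simple one at $\tau a$. Since $h^0(\Delta_a)=0$, the sections $s$ and $fs$ are multiples of $K(\Delta_a;\cdot,a)$ and $K(\Delta_a;\cdot,\tau a)$.
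\end{proof}

\begin{lemma}\label{L:const}
The set $M$ is open, and the isomorphism class of $\Delta_a$ is locally constant on $M$.
\end{lemma}

\begin{proof}
Let $a_k\to a\in M$. Fix a coordinate near $a$ and normalize the Ahlfors functions to have positive derivative at their base points. The function $(f_a-f_a(a_k))/(1-\overline{f_a(a_k)}f_a)$ competes at $a_k$. Hence any locally uniform limit $F$ of a subsequence of $f_{a_k}$ satisfies $F(a)=0$ and $F'(a)\ge f_a'(a)$. By uniqueness, $f_{a_k}\to f_a$.

By Hurwitz's theorem $f_{a_k}$ has $g+1$ zeros converging to those of $f_a$, and by \eqref{bounds} it has no others. So $a_k\in M$ for large $k$, and $\Delta_{a_k}\to\Delta_a$ in the Picard variety. As there are finitely many theta characteristics, $\Delta_{a_k}\cong\Delta_a$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:top}]
Let $\alpha$ be a closed curve in $M$. It is enough to show that $\alpha\cdot\beta=0$ for each smooth simple closed curve $\beta$ in $R^\circ$. Since $M$ is open, we may take $\alpha$ smooth and transverse to $\beta$.

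By Lemma \ref{L:const}, a single theta characteristic $\Delta$ serves for all points of $\alpha$. Trivializing $\Delta$ over the open surface $R^\circ$ turns its Cauchy kernel into a meromorphic function $k(z,a)$ on $R^\circ\times R^\circ$. By Lemma \ref{L:gar}, $k(\cdot,\alpha(t))$ has no zeros. Hence its winding number along $\beta$ is defined, and locally constant in $t$, as long as $\alpha(t)\notin\beta$.

Near the diagonal we have $k(z,a)=h(z,a)/(z-a)$ in a local coordinate, with $h$ holomorphic and nonzero. So the winding number changes by $-1$ when $\alpha$ crosses $\beta$ from right to left, and by $+1$ at a crossing in the other direction. After a full circuit of $\alpha$ it is back at its initial value. Thus $\alpha\cdot\beta=0$.

The last assertion follows because a nonseparating simple closed curve has intersection number one with some closed curve.
\end{proof}

\section{Ahlfors functions on a disc with thin bands}\label{S:bands}

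We show next that Theorem \ref{T:top} gives all that can be gained in general by moving the base point.

\begin{theorem}\label{T:high}
Let $p\ge1$ and $r\ge1$.
\begin{enumerate}
\item[(i)] For every $\ell\ge\max(3,r)$ there is a surface $R$ of type $(p,r)$ which has a circle map of degree $\ell$ and satisfies
\[
\cN(R)=\{2p+r-1,\ 2p+r\}.
\]
\item[(ii)] There is a surface of type $(p,r)$ on which $\deg f_{a,b}\ge2p+r-2$ for all $a$ and $b$.
\end{enumerate}
\end{theorem}

The surfaces come from a symmetric form of the classical pinching construction (see \cite[Chapter III]{Fay}). Let $S$ be a compact bordered surface with double $Y$, and let $x_1,y_1,\dots,x_n,y_n$ be distinct points of $\partial S$. About each of them choose a chart $z$ onto the disc $|z|<2$, centered at the point, in which $\tau$ is complex conjugation and $S$ is given by $\im z\ge0$. The domains of these charts are to be disjoint.

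For $0<\ve<1$, cut the charts at $x_j$ and $y_j$ along the segment $[-i\ve,i\ve]$ and glue them crosswise. This gives a compact surface $Y_\ve$, whose genus exceeds that of $Y$ by $n$. For $\ve<\rho<2$ the two discs $|z|\le\rho$ have been replaced by an annulus, the $j$-th {\it neck}
\[
V_j(\rho)=\{(z,w): w^2=z^2+\ve^2,\ |z|\le\rho\}.
\]
The differential $dz/w$ is holomorphic and has no zeros on the neck. As $\ve\to0$ it tends to $dz/z$ in the chart at $x_j$ and to $-dz/z$ in the chart at $y_j$.

The involution extends by $\tau(z,w)=(\bar z,\bar w)$, and $Y_\ve$ is the double of a bordered surface $S_\ve$. The part $\im z\ge0$ of a neck is a {\it band}. It meets $\partial S_\ve$ in two {\it edges}. One runs from just before $x_j$ to just after $y_j$, and the other from just before $y_j$ to just after $x_j$. Any compact subset of
\[
Y'=Y\setminus\{x_1,y_1,\dots,x_n,y_n\}
\]
may be regarded as a subset of $Y_\ve$ when $\ve$ is small.

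For the rest of this section $S$ is the closed unit disc $|\zeta|\le1$. Then $Y_\ve$ has genus $g=n$. We fix a sequence $\ve_k\to0$.

\begin{lemma}\label{L:maps}
Let $F_k$ be a circle map of $S_{\ve_k}$ with $\deg F_k\le g+1$ and $F_k(0)=0$. After passing to a subsequence, $F_k$ converges locally uniformly in the open disc to a Blaschke product $B$ of finite degree $e\ge1$. If $B(x_j)\ne B(y_j)$ for $m$ values of $j$, then
\begin{equation}\label{count}
\deg F_k\ge e+m\quad\text{for large }k .
\end{equation}
\end{lemma}

\begin{proof}
The map $F_k$ takes the values $0,1,\infty$ at no more than $3(g+1)$ points. We may assume that these accumulate only on a finite set $\Sigma\subset Y$, which we take to contain all $x_j$ and $y_j$. By Montel's theorem a subsequence converges locally uniformly on $Y\setminus\Sigma$ to a map $B$ into the sphere. Unless it is constant, $B$ takes each value at most $g+1$ times, so it is rational. In the open disc the $F_k$ are bounded, and the convergence extends across $\Sigma$ there. Thus $B(0)=0$, $|B|\le1$ in the disc, and $|B|=1$ on the circle. So $B$ is a nonconstant finite Blaschke product.

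Now $2\pi\deg F_k$ is the total increase of $\arg F_k$ along $\partial S_{\ve_k}$, and every arc contributes a nonnegative amount. Remove from the unit circle short arcs about the points of $\Sigma$. The contribution of what remains is as close to $2\pi e$ as we please, if the arcs are short and $k$ is large.

Suppose that $B(y_j)=e^{i\theta}B(x_j)$ with $0<\theta<2\pi$. The contributions of the two edges of the $j$-th band are positive. Modulo $2\pi$ they are close to $\theta$ and $2\pi-\theta$ respectively. Up to an arbitrarily small error they are therefore at least $\theta$ and $2\pi-\theta$. Adding up gives \eqref{count}.
\end{proof}

Let $a_k,b_k$ be interior points of $S_{\ve_k}$, and put
\[
P_k=a_k+\tau a_k+b_k+\tau b_k .
\]
After passing to a subsequence, either $a_k$ converges to a point of $Y'$, or it {\it falls into} a neck, meaning that it lies in a fixed neck and $z(a_k)\to0$. The same holds for $b_k$. We assume this done, and call a neck {\it free} if neither sequence falls into it.

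\begin{lemma}\label{L:zeros}
Let $\omega_k\ne0$ be a nonnegative differential on $Y_{\ve_k}$ with $(\omega_k)+P_k\ge0$. There is a subsequence along which, for every small $\rho>0$ and all large $k$, the differential $\omega_k$ has at least two zeros in each free neck $V_j(\rho)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the points $x_j,y_j$ and of the limits in $Y'$ of the points of $P_k$. Remove from $Y$ small disjoint coordinate discs $|z|<\rho_0$ centered at the points of $\Sigma$, and call the remaining compact set $\Omega$. Multiply $\omega_k$ by a positive constant so that $\max_\Omega|\omega_k|=1$ in the spherical metric.

The rest of $Y_{\ve_k}$ is a union of necks and ordinary discs. On such a piece let $\eta$ be $dz/w$ or $dz$ respectively. Let $q_k(z)=\prod(z-z(c))$, where $c$ runs with multiplicity over the points of $P_k$ in the piece. The roots of $q_k$ tend to $0$. The function $q_k\omega_k/\eta$ is holomorphic on the piece and bounded on its boundary independently of $k$. By the maximum principle,
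\begin{equation}\label{maxp}
|\omega_k/\eta|\le C/|q_k(z)| .
\end{equation}
So a subsequence converges locally uniformly on the connected set $Y\setminus\Sigma$ to a holomorphic differential $\omega$. It is not zero, since $\max_\Omega|\omega|=1$.

On a free neck $q_k=1$, so by \eqref{maxp} the differential $\omega$ has at most simple poles at $x_j$ and $y_j$. A simple pole would force $\omega$ to change sign on the unit circle, where it is nonnegative. Hence $\omega$ is holomorphic at $x_j$ and $y_j$.

In the two charts the function $\omega_k/\eta$ converges to $\pm z\,\omega/dz$, which vanishes at $z=0$. For small $\rho$ and large $k$, it therefore has winding number at least one along each of the two boundary circles of $V_j(\rho)$. The argument principle finishes the proof.
\end{proof}

\begin{lemma}\label{L:key}
Let $f_k$ be the extremal function $f_{a_k,b_k}$ of $S_{\ve_k}$, and put
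\[
c_k=f_k(0),\qquad F_k=\frac{f_k-c_k}{1-\bar c_kf_k}.
\]
If $\nu$ is the number of necks which are not free, then any limit $B$ of $F_k$ as in Lemma \ref{L:maps} has degree $e\le\nu+1$.
\end{lemma}

\begin{proof}
Take the differential which Theorem \ref{T:dual} associates with $f_k$, and multiply it by $(f_k-c_k)(1-\bar c_kf_k)/f_k$. This factor equals $|f_k-c_k|^2$ on the boundary, so the product $\omega_k$ is nonnegative. By \eqref{div},
\[
(\omega_k)+P_k=(F_k)_0+(F_k)_\infty+D_k,\qquad D_k\ge0 .
\]
This effective divisor has degree $2g+2$. By Lemma \ref{L:zeros}, at least $2(g-\nu)$ of its points lie in the free necks $V_j(\rho)$. It also contains $e$ zeros of $F_k$ which tend to the zeros of $B$, together with their reflections. For small $\rho$ these $2e$ points are outside the necks. Hence $2e+2(g-\nu)\le2g+2$.
\end{proof}

For base points that stay fixed we can now describe the extremal function. Associate with each of $x_j$ and $y_j$ the transposition $(0\ j)$ of $\{0,1,\dots,g\}$. Let $\sigma$ be the product of these $2g$ transpositions, in the order in which the points occur on the circle.

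\begin{corollary}\label{C:max}
Fix $a,b$ in the open unit disc. For all small $\ve$, the function $f_{a,b}$ of $S_\ve$ has degree $g+1$, and its boundary degrees are the lengths of the cycles of $\sigma$.
\end{corollary}

\begin{proof}
It suffices to prove this along a subsequence of any sequence $\ve_k\to0$. All necks are free, so $B$ is a rotation by Lemma \ref{L:key}.

A contour of $S_\ve$ consists of arcs of the unit circle and edges of bands. Assign to an arc its length, and to an edge the counterclockwise angle from its initial marked point to its final one. The sum over a contour $\Gamma$ is $2\pi n_\Gamma$ for an integer $n_\Gamma$, and $\sum n_\Gamma=g+1$. The proof of \eqref{count} shows that for large $k$ the degree of $F_k$ on $\Gamma$ is at least $n_\Gamma$. Since $\deg F_k\le g+1$, equality holds for every $\Gamma$. The maps $f_k$ and $F_k$ have the same boundary degrees.

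To identify $n_\Gamma$, take copies of the circle numbered $0,\dots,g$. Travel counterclockwise, switching between copies $0$ and $j$ whenever $x_j$ or $y_j$ is passed. The arcs travelled on copy $j\ge1$ have the lengths assigned to the edges of the $j$-th band. So the closed circuits correspond to the contours, and the circuit of $\Gamma$ makes $n_\Gamma$ turns. One turn permutes the copies by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:high}]
(i) We take $g=2p+r-1$ pairs with $y_j=e^{2\pi i/\ell}x_j$, all $2g$ points being distinct. Choose the first $r-1$ pairs so that the arcs from $x_j$ to $y_j$ are disjoint, which is possible as $\ell\ge r$. Their bands produce $r$ contours.

Add the other pairs two at a time, as $(x,y)$ and $(x',y')$, with $x'$ so close after $x$ that no marked point lies between $x$ and $x'$ or between $y$ and $y'$. A contour arriving at $x$ now passes through $y$ and $y'$ and leaves from $x'$. A contour arriving at $y$ likewise leaves from $y'$. So the number of contours is unchanged, and $S_\ve$ has type $(p,r)$.

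As the charts at $x_j$ and $y_j$ we use one and the same M\"obius function of $\zeta^\ell$. Then $\zeta^\ell$ is compatible with the gluing, and defines a circle map of degree $\ell$ on $S_\ve$.

A Blaschke product of degree two that vanishes at $0$ is a rotation of $\zeta(c-\zeta)/(1-\bar c\zeta)$. It identifies two distinct points $x,y$ of the circle exactly when $c+\bar cxy=x+y$, that is, when the chord from $x$ to $y$ passes through $c$. Our $g$ chords are distinct tangents to the circle of radius $\cos(\pi/\ell)>0$. Hence no three of them are concurrent, and such a product identifies at most two of the pairs.

Suppose that there were $\ve_k\to0$ and $a_k\in S_{\ve_k}^\circ$ with $\deg f_{a_k}\le g-1$. Lemma \ref{L:key} with $b_k=a_k$ has $\nu\le1$, and so $e\le2$. In \eqref{count} we have $m=g$ if $e=1$, and $m\ge g-2$ if $e=2$. In both cases $\deg f_{a_k}\ge g$ along a subsequence, a contradiction. Thus $\cN(S_\ve)\subset\{g,g+1\}$ for small $\ve$. The value $g+1$ occurs by Corollary \ref{C:max}, and the value $g$ by Theorem \ref{T:top}.

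(ii) Up to rotation, the Blaschke products of degree $e$ vanishing at $0$ depend on $2e-2$ real parameters. Given $B$ and $x_j$, the equation $B(y_j)=B(x_j)$ leaves finitely many choices for $y_j$. So the configurations in which some product of degree $e$ identifies $2e-1$ of the pairs form a set of measure zero.

Move the points chosen in (i) slightly so as to avoid this set for $e=2$ and $e=3$. The type of $S_\ve$ does not change. For arbitrary $a_k,b_k$ we have $\nu\le2$, hence $e\le3$. Now \eqref{count} gives, along a subsequence,
\[
\deg f_{a_k,b_k}\ge e+g-(2e-2)\ge g-1 .
\]
As in (i), it follows that this bound holds for all $a,b$ once $\ve$ is small.
\end{proof}

\section{Ahlfors functions with prescribed boundary degrees}\label{S:real}

We come to the converse of \eqref{bounds}. Degree one occurs only for the disc, so we leave it aside.

\begin{theorem}\label{T:real}
Let $p\ge0$, and let $d_1,\dots,d_r$ be positive integers with sum $d\ge2$. There is a surface of type $(p,r)$ with an Ahlfors function $f_a$ of boundary degrees $d_1,\dots,d_r$ if and only if $d\le2p+r$. The same holds for the functions $f_{a,b}$ with $a\ne b$.
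\end{theorem}

Corollary \ref{C:max} will give the case $d=2p+r$. For the other cases we need to add bands to a surface without raising the degree of its extremal function.

\begin{proposition}\label{P:add}
Let $S$ be a compact bordered surface whose double $Y$ has genus $g\ge1$, and suppose that $f=f_{a,b}$ has degree $g+1$. For each $n\ge1$ there is a surface, obtained from $S$ by attaching $n$ bands away from $a$ and $b$, whose extremal function for $a,b$ again has degree $g+1$. If $n$ is even, its boundary degrees can be taken to be those of $f$. If $n$ is odd and two distinct contours of $S$ are given, they can be taken to be those of $f$ with the degrees on these two contours replaced by their sum.
\end{proposition}

The idea is to attach the bands at points where $f$ takes equal values, so that $f$ survives. This disturbs condition \eqref{div}, which we restore by deforming $f$ and $\omega$ together. We first set up the deformations. They describe nonnegative differentials by the Abel images of their zeros, a device used for plane domains by Clancey \cite{Cla}.

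Write $(f)_0=a+Z$. Since $D=0$ in \eqref{div},
\[
(\omega)=Z+\tau Z-b-\tau b .
\]
In particular $b\notin Z$ and $\omega>0$ on $\partial S$. Let $\eta_1,\dots,\eta_g$ be a basis of the holomorphic differentials on $Y$ consisting of real ones. The real symmetric matrix
\[
G_{jl}=\int_{\partial S}\frac{\eta_j\eta_l}{\omega}
\]
is positive definite. If $\eta=\sum c_l\eta_l$ vanishes on $Z$, then $\eta/\omega$ is holomorphic on $S$. By Cauchy's theorem $Gc=0$, so $\eta=0$. Consequently the Abel map
\[
A(Z')=\Bigl(\int_Z^{Z'}\eta_j\Bigr)_{j=1}^g
\]
takes a neighborhood of $Z$ in the $g$-th symmetric power of $S^\circ$ biholomorphically onto a neighborhood of $0$ in $\mathbb C^g$. Put $Z_t=A^{-1}(t)$.

For small $t\in\mathbb R^g$ the integrals of the $\eta_j$ from $\tau Z$ to $\tau Z_t$ form the vector $\bar t=t$. By Abel's theorem there is a function $h_t$ on $Y$ with divisor $a+Z_t-\tau a-\tau Z_t$. We normalize it to agree with $f$ at one fixed point of $\partial S$. The function $h_th_t^*$ is constant, hence equal to $1$. Thus $h_t$ is a circle map of $S$ of degree $g+1$. It depends continuously on $t$, and $h_0=f$.

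Let $U\subset S^\circ\setminus\{b\}$ be a union of small disjoint closed discs about the points of $Z$. A holomorphic differential $\omega'$ on $U$ which is close to $\omega$ has there a divisor of zeros close to $Z$. Let $T(\omega')\in\mathbb C^g$ be the image of this divisor under $A$. For $s\in\mathbb R^g$ put $\omega_s=\omega+\sum s_l\eta_l$.

\begin{lemma}\label{L:jac}
The map $\Phi(t,s)=T(\omega_s)-t$, from a neighborhood of the origin in $\mathbb R^g\times\mathbb R^g$ to $\mathbb C^g$, vanishes at the origin and has invertible derivative there.
\end{lemma}

\begin{proof}
Let $u_j$ be a primitive of $\eta_j$ on $U$. By the residue theorem,
\[
T_j(\omega_s)=\frac1{2\pi i}\int_{\partial U}u_j\,d\log\frac{\omega_s}{\omega}.
\]
Differentiating at $s=0$ and integrating by parts, we get
\[
\frac{\partial T_j}{\partial s_l}=-\frac1{2\pi i}\int_{\partial U}\frac{\eta_j\eta_l}{\omega}=\frac{i}{2\pi}\,G_{jl},
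\]
because $\eta_j\eta_l/\omega$ is holomorphic on $S\setminus U$. So the derivative of $\Phi$ is $(t,s)\mapsto -t+\frac{i}{2\pi}Gs$, which is invertible.
\end{proof}

Next we attach the bands. Let $I$ be a short arc of the unit circle, let $\xi_1,\dots,\xi_n$ be distinct points of $I$, and let $\varphi,\psi$ be two different branches of $f^{-1}$ near $I$. Denote the nearby branches of $h_t^{-1}$ by $\varphi_t,\psi_t$. Let $\mu_j$ be a M\"obius map of the disc onto the upper half-plane with $\mu_j(\xi_j)=0$. We apply the construction of Section \ref{S:bands} with
\[
x_j=\varphi_t(\xi_j),\qquad y_j=\psi_t(\xi_j),\qquad z=\mu_j\circ h_t .
\]
Multiplying $\mu_j$ by a large constant makes the domains of the charts small, disjoint from each other, and disjoint from $U$, $a$ and $b$. Call the resulting surface $S_{t,\ve}$ and its double $Y_{t,\ve}$. In both charts $h_t=\mu_j^{-1}(z)$. Hence $h_t$ is a circle map of $S_{t,\ve}$, and its divisor of zeros is still $a+Z_t$.

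Choose $g$ disjoint cross-cuts of $S$ which do not disconnect it and which stay away from $b$ and from the charts. Their doubles are closed curves $\gamma_1,\dots,\gamma_g$. Let $\gamma_{g+j}$ be the circle $|z|=1$ about $x_j$. These $g+n$ disjoint curves do not disconnect $Y_{t,\ve}$, so they can serve as the $A$-cycles of a canonical homology basis. There is therefore a unique differential $\omega_{t,s,\ve}$ on $Y_{t,\ve}$ with the following properties:
\begin{enumerate}
\item[(a)] its only poles are simple poles at $b$ and $\tau b$, with the same residues as $\omega$;
\item[(b)] its periods on $\gamma_1,\dots,\gamma_g$ are those of $\omega_s$, and its periods on $\gamma_{g+1},\dots,\gamma_{g+n}$ vanish.
\end{enumerate}
The involution $\tau$ reverses each of the curves, and $\omega_s$ is real. So $\omega_{t,s,\ve}^*$ also satisfies (a) and (b), and $\omega_{t,s,\ve}$ is real.

From now on $(t,s)$ ranges over a closed ball $\mathcal B$ about the origin. We take it so small that these constructions are valid on it, that $\omega_s>0$ on $\partial S$, and that $\Phi$ is injective on it.

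\begin{lemma}\label{L:conv}
For fixed $\ve$, the restriction of $\omega_{t,s,\ve}$ to $U$ depends continuously on $(t,s)\in\mathcal B$. As $\ve\to0$ it tends to $\omega_s$, uniformly on $\mathcal B$. For all small $\ve$ and all $(t,s)\in\mathcal B$, the differential $\omega_{t,s,\ve}$ is nonnegative.
\end{lemma}

\begin{proof}
Let $(t_k,s_k)\to(t,s)$, and let either $\ve_k=\ve>0$ for all $k$, or $\ve_k\to\ve=0$. Write $\chi_k=\omega_{t_k,s_k,\ve_k}$, and put $Y_{t,0}=Y$ and $\omega_{t,s,0}=\omega_s$. Let $\Omega$ be the compact set obtained from $Y$ by removing small discs about $b,\tau b$ and the discs $|z|<1$ of the charts belonging to $t$. Put $\lambda_k=1/\max(1,\max_\Omega|\chi_k|)$, using a fixed metric on $Y$.

By the maximum principle the functions $\lambda_k\chi_k/(dz/w)$ are uniformly bounded on the necks $V_j(3/2)$. Near $b$ and $\tau b$ the differentials $\lambda_k\chi_k$ are uniformly bounded after multiplication by a local coordinate. So along a subsequence $\lambda_k\to\lambda$, and $\lambda_k\chi_k$ converges to a meromorphic differential $\chi$ on $Y_{t,\ve}$. When $\ve=0$, this limit has at most simple poles at $x_j$ and $y_j$. Their residues vanish, since by (b) the period of $\chi_k$ on either boundary circle of a neck is zero.

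In both cases, then, $\chi$ has at most simple poles at $b,\tau b$, and its residues and periods are $\lambda$ times those in (a) and (b). Hence $\chi=\lambda\omega_{t,s,\ve}$. If $\lambda$ were zero we would have both $\chi=0$ and $\max_\Omega|\chi|=1$. So $\lambda>0$, and $\chi_k\to\omega_{t,s,\ve}$ locally uniformly away from the poles and the cuts. As the limit does not depend on the subsequence, the first two assertions follow.

For the last assertion it suffices, by compactness of $\mathcal B$, to show that $\chi_k$ is nonnegative for large $k$ when $\ve_k\to0$. In the chart at $x_j$ or $y_j$ write $\omega_s=dH$ with $H(0)=0$. Then $H$ is real on the real axis and $H'(0)>0$. Choose $\rho$ so that $\operatorname{Re}H'>0$ for $|z|\le\rho$ in all these charts. The function $\theta\mapsto\im H(\rho e^{i\theta})$ is then positive on $(0,\pi)$, and has simple zeros at $0$ and $\pi$.

On the neck $V_j(\rho)$ we have $\chi_k=dH_k$ by (b). Choose $H_k$ real at one point of an edge. Then $H_k^*=H_k$, so $H_k$ is real on both edges. On each of the two semicircles which bound the band, $\im H_k$ vanishes at the endpoints and converges to $\im H$ together with its derivative. So for large $k$ we have $\im H_k\ge0$ on the whole boundary of the band, and therefore in the band. The Cauchy--Riemann equations now give $\chi_k\ge0$ along the edges. On the part of the boundary outside the necks, $\chi_k$ converges uniformly to $\omega_s>0$.
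\end{proof}

\begin{proof}[Proof of Proposition \ref{P:add}]
By Lemma \ref{L:conv}, the maps
\[
\Phi_\ve(t,s)=T(\omega_{t,s,\ve})-t
\]
are defined and continuous on $\mathcal B$ for small $\ve$, and converge uniformly to $\Phi$. By Lemma \ref{L:jac} and the choice of $\mathcal B$, the Brouwer degree of $\Phi$ on $\mathcal B$ with respect to $0$ is $\pm1$. Hence $\Phi_\ve$ has a zero $(t,s)$ when $\ve$ is small.

At this zero the nonnegative differential $\omega_{t,s,\ve}$ vanishes on $Z_t$. Being real, it also vanishes on $\tau Z_t$. This is condition \eqref{div} for the circle map $h_t$ of $S_{t,\ve}$. By Theorem \ref{T:dual}, $h_t$ is the extremal function of $S_{t,\ve}$ for $a,b$.

It remains to find the boundary degrees. On $S$ the maps $h_t$ and $f$ have the same ones. On $S_{t,\ve}$, a contour lying over $I$ switches between the branches $\varphi_t$ and $\psi_t$ at each point $\xi_j$. For even $n$ the switches cancel. For odd $n$ they amount to a single switch. If $\varphi(I)$ and $\psi(I)$ are chosen on the two given contours, this switch joins them into one.
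\end{proof}

\begin{proof}[Proof of Theorem \ref{T:real}]
Necessity is \eqref{bounds}. For sufficiency fix $a,b$ in the open unit disc, equal or distinct as required.

Suppose first that $d=2p+r$, and put $g=d-1$. A permutation of $\{0,\dots,g\}$ with cycle lengths $d_1,\dots,d_r$ is even, because $d-r$ is even. By a theorem of Gleason (see \cite{Hus,Ber}), every even permutation of $d$ letters is a product of two $d$-cycles. Each $d$-cycle is the product of the transpositions $(0\ 1),\dots,(0\ g)$ in a suitable order. Place the points $x_j$ on the upper semicircle in the order given by the first cycle, and the points $y_j$ on the lower semicircle in the order given by the second.

By Corollary \ref{C:max}, for small $\ve$ the disc with these $g$ bands has $r$ contours, and its function $f_{a,b}$ has boundary degrees $d_1,\dots,d_r$. Its double has genus $2p+r-1$, so the surface has type $(p,r)$.

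Now let $n=2p+r-d>0$. If $n$ is even, then $d-r$ is even. The first case gives an extremal function of maximal degree with boundary degrees $d_1,\dots,d_r$, and we apply Proposition \ref{P:add} to it.

If $n$ is odd, then $d-r$ is odd, so one of the $d_i$, say $d_r$, is at least $2$. The first case gives an extremal function of maximal degree with the $r+1$ boundary degrees $d_1,\dots,d_{r-1},d_r-1,1$. We apply Proposition \ref{P:add} to it so as to join the last two contours.

Either way we obtain an extremal function with boundary degrees $d_1,\dots,d_r$, on a surface whose double has genus $d-1+n=2p+r-1$. This surface has type $(p,r)$.
\end{proof}

\end{document}
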